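\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\numberwithin{equation}{section}

\title[Braces and Hopf--Galois structures of fixed coclass]{On the number of braces and Hopf--Galois structures for $2$-groups of fixed coclass}
\author{Claude}
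\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the number of braces with a given $2$-group as multiplicative group is bounded in terms of the coclass of the group, and is eventually constant on every coclass family. This follows from a periodicity theorem for finite groups built from a lattice, which shows that the behaviour conjectured by Guarnieri and Vendramin for quaternion groups is a general phenomenon. Boundedness fails for every odd prime, and also for skew braces. We show instead that, on each coclass family of $2$-groups, the numbers of skew braces and of Hopf--Galois structures of all types satisfy linear recurrences.
\end{abstract}

\maketitle

\section{Introduction}

Rump's braces \cite{Ru07}, and the skew braces of Guarnieri and Vendramin \cite{GV}, arose from the Yang--Baxter equation. They also classify Hopf--Galois structures. In both subjects one would like to know, for a given finite group $G$, how many of these objects have multiplicative group $G$.

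\begin{definition}
A \emph{skew brace} is a set $B$ with two group operations $+$ and $\circ$ such that $a\circ(b+c)=a\circ b-a+a\circ c$ for all $a,b,c\in B$. It is a \emph{brace} if $+$ is commutative.
\end{definition}

The formula $\lambda_a(b)=-a+a\circ b$ defines a homomorphism $\lambda:(B,\circ)\to\Aut(B,+)$. An \emph{ideal} is a $\lambda$-invariant subset which is a normal subgroup for both operations. Its additive and multiplicative cosets coincide, and they form a skew brace.

The Hopf--Galois structures on a Galois extension with group $G=(G,\circ)$ correspond bijectively to the operations $+$ making $(G,+,\circ)$ a skew brace, the type of the structure being $(G,+)$. This formulation of the results of \cite{GP,By} is given in \cite{ST}. We write $b(G)$ for the number of isomorphism classes of braces with multiplicative group $G$, and $h(G)$ for the number of Hopf--Galois structures of abelian type on a $G$-extension.

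On computational evidence, Guarnieri and Vendramin \cite[Conjecture 6.6]{GV} predicted that for the generalised quaternion group $Q_{4m}$, $m\geq3$, the number $b(Q_{4m})$ depends only on $m$ modulo $8$, with values $2$, $6$, $7$ and $9$. Rump \cite{Ru20} settled the orders $2^n\geq32$. Byott and Ferri \cite{BF} proved the whole conjecture and its dihedral analogue. In particular, $b(G)=7$ and $h(G)=\frac94|G|$ when $G$ is quaternion or dihedral of order $2^n\geq32$. Koch and Truman \cite{KT} have since classified the skew braces in which both groups are dihedral. These results rest on calculations particular to the groups concerned. They leave open why the count should settle down at all, when for cyclic groups it is unbounded, and for which other groups it does so.

In this paper we answer these questions in terms of coclass. A group of order $p^n$ and nilpotency class $c$ has \emph{coclass} $n-c$, and the quaternion and dihedral $2$-groups have coclass $1$. By a theorem of Eick and Leedham-Green \cite{EL}, recalled in \S\ref{sec:families}, all but finitely many $2$-groups of any given coclass fall into finitely many infinite sequences, the \emph{coclass families}.

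\begin{theorem}\label{thm:main}
Let $r\geq1$.
\begin{itemize}
\item[(i)] The number $b(G)$ is bounded as $G$ runs over the $2$-groups of coclass $r$.
\item[(ii)] On each coclass family of $2$-groups, $b(G)$ and $h(G)/|G|$ are eventually constant.
\item[(iii)] For every odd prime $p$, the number $b(G)$ is unbounded as $G$ runs over the $p$-groups of coclass $r$.
\end{itemize}
\end{theorem}

The result behind this is not restricted to $p$-groups. We consider extensions $G_m$ of $T/mT$ by a fixed finite group $P$ acting on a lattice $T$. If $T$ has no non-zero $P$-equivariant commutative multiplication, then $b(G_m)$ is eventually periodic in $m$, and the additive groups which occur also follow a periodic pattern. The condition on $T$ cannot be weakened (Theorem \ref{thm:braces}). The groups treated in \cite{BF} come from $P=C_2$ and $T=\Z$.

We also treat arbitrary additive groups. Here the number of skew braces can grow exponentially already in coclass $2$ (Proposition \ref{pro:skewexample}). Nevertheless, every skew brace whose multiplicative group is a $2$-group of coclass $r$ has an ideal, of index bounded in terms of $r$, on which the two operations agree. It follows that the numbers of skew braces and of Hopf--Galois structures satisfy linear recurrences on each coclass family (Theorems \ref{thm:skew} and \ref{thm:HGS}).

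There are two steps in the proofs. The first is to show that a large part of the addition is forced by the multiplication (\S\ref{sec:kernel} and \S\ref{sec:skew}). Results of this kind were known when the rank is less than $p-1$ \cite{FCC,Ba16,CD}, a hypothesis which excludes $p=2$. We use the link between abelian affine groups and commutative rings from \cite{CDS}, and we bound the additive rank by comparing it with the exponent, as in \cite[\S\S2--3]{BF}. The second step is to describe the remaining freedom by linear congruences, as in the extension theory of \cite{Ba18}, and to follow their solutions as $m$ varies (\S\ref{sec:linear} and \S\ref{sec:count}). This is modelled on the treatment of group extensions in \cite{EL}. The use of $p$-adic definability in coclass theory, which we need only for skew braces, goes back to du Sautoy \cite{dS}.

We do not compute the eventual values, or the point at which they are reached. For odd $p$ we prove only the lower bound behind Theorem \ref{thm:main}(iii).

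\section{Preliminary results on families of groups}\label{sec:families}

\begin{notation}\label{not:family}
Let $\OO$ be $\Z$ or $\Z_p$. A \emph{modulus} is a positive integer, which must be a power of $p$ if $\OO=\Z_p$. Let $P$ be a finite group and let $T$ be an $\OO P$-module which is free of rank $d\geq1$ over $\OO$. Let $\alpha,\beta:P\times P\to T\otimes\Q$ be functions which vanish when either argument is the identity. A modulus $m$ is \emph{admissible} if
\[ f_m=\alpha+m\beta \]
takes values in $T$ and is a $2$-cocycle modulo $mT$. We then put $A=T/mT$, and let $G_m$ be the set $A\times P$ with the group law
\begin{equation}\label{eq:mult}
(x,s)\circ(y,t)=(x+sy+f_m(s,t),\,s\circ t).
\end{equation}
We call $(G_m)$ a \emph{family} over $(P,T)$. It is \emph{split} if $\alpha=\beta=0$.
\end{notation}

For example, let $P=\langle z\rangle$ have order $2$ and act on $T=\Z$ by $-1$. The split family consists of the dihedral groups. Taking $\alpha=0$ and $\beta(z,z)=\frac12$ gives $G_{2m}=Q_{4m}$.

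We need the classification of $2$-groups by coclass in the following form. See \cite{EL}, the account of it in \cite{EG}, and \cite{LM} for the background.

\begin{theorem}[Eick and Leedham-Green]\label{thm:EL}
For each $r$, all but finitely many $2$-groups of coclass $r$ are partitioned into finitely many coclass families. Each of these has the form $(G_{2^k})_{k\geq k_0}$ for a family over some $(P,T)$, where $\OO=\Z_2$, $P$ is a $2$-group, and $T\otimes\Q$ is a non-trivial irreducible $\Q_2P$-module.
\end{theorem}

We call $T$ \emph{rigid} if $\Hom_P(S^2T,T)=0$, that is, if there is no non-zero $P$-equivariant symmetric bilinear map $T\times T\to T$.

\begin{lemma}\label{lem:rigid}
If some $z\in P$ acts on $T$ as $-1$, then $T$ is rigid. Such a $z$ exists in the situation of Theorem \ref{thm:EL}. If $T$ is rigid then $T^P=0$.
\end{lemma}
\begin{proof}
The element $z$ acts as $+1$ on $S^2T$, which gives the first claim. In Theorem \ref{thm:EL}, the image of $P$ in $\GL(T)$ has a central involution, and by irreducibility this is $-1$. Finally, if $0\neq x_0\in T^P$ then there is a non-zero invariant linear form $\varphi$ on $T$, and $(x,y)\mapsto\varphi(x)\varphi(y)x_0$ is equivariant.
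\end{proof}

The next lemma allows us to replace $A$ by a smaller subgroup.

\begin{lemma}\label{lem:base}
Let $e$ be a modulus with $eT\subseteq|P|T$. Then $eA$ is characteristic in $G_m$. There is a modulus $q$ such that, as $m$ runs over one residue class modulo $q$, the number $e_0=\gcd(e,m)$ and the group $P'=G_m/eA$ are constant. The groups $G_m$ in this class belong to a family over $(P',e_0T)$, indexed by $m/e_0$, in which $eA$ plays the role of $A$.
\end{lemma}
\begin{proof}
Let $U$ be generated by the $|P|$-th powers in $G_m$. Then $eA\subseteq U\subseteq A$, so $eA=e_0A$ is the set of elements of $U$ killed by $m/e_0$. Hence it is characteristic.

Choose a modulus $q$ divisible by $e$ such that $q\beta$ has values in $eT$. On a residue class modulo $q$, both $e_0$ and $f_m$ modulo $e_0T$ are constant, and hence so is $P'$. Represent each $s'\in P'$ by a pair $(\tau(s'),s)\in T\times P$, with $\tau(1)=0$. The cocycle of $G_m$ over $P'$ is then
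\[ \tau(s')+s\tau(t')-\tau(s'\circ t')+\alpha(s,t)+(m/e_0)\,e_0\beta(s,t), \]
which has the required form.
\end{proof}

\section{The kernel of $\lambda$ in a brace}\label{sec:kernel}

From now on, \emph{bounded} means bounded in terms of $P$ and $T$ only. We write $M_p$ for the Sylow $p$-subgroup of a finite abelian group $M$.

\begin{prop}\label{pro:kernel}
Suppose that $T$ is rigid. There is a modulus $e$, depending only on $P$ and $T$, such that $eA\subseteq\ker\lambda$ in every brace with multiplicative group $G_m$.
\end{prop}
\begin{proof}
The modules $T\otimes\Q$ and $S^2T\otimes\Q$ have no common irreducible constituent. So some element of $\OO P$ acts as a positive integer $n$ on $T$ and as $0$ on $S^2T$. Therefore
\begin{equation}\label{eq:kill}
\text{$n$ kills every quotient of $S^2T$ which is also a subquotient of $T$.}
\end{equation}

Let $N$ be the additive group and fix a prime $p$. The affine action $y\mapsto g+\lambda_g(y)$ of $G_m$ on $N$ induces a transitive action on the quotient $N_p$, whose stabilisers have order prime to $p$. A normal subgroup of order prime to $p$ has orbits of equal length on $N_p$, so it acts trivially. Also, $A_p$ acts freely on $N_p$ with at most $|P|$ orbits. It is therefore enough to show that $\lambda(A_p)$ acts on $N_p$ trivially if $p\nmid n|P|$, and through a group of bounded order otherwise.

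Write the affine action as a linear action on $N_p\oplus\Z$, with $o=(0,1)$ as the origin. Let $R$ be the non-unital subring of $\End(N_p\oplus\Z)$ generated by the elements $a-1$ for $a\in A_p$. It is a commutative nilpotent ring of $p$-power order, on which $P$ acts by conjugation, and $A_p$ embeds equivariantly in the group $1+R$. The subgroup $Ro$ of $N_p$ contains an orbit of $A_p$, so its index divides $|N_p|/|A_p|$, and hence divides $|P|$. Let $K$ be the kernel of $R\to Ro$. As $R$ is commutative, $K$ kills $Ro$. Thus
\begin{equation}\label{eq:K}
K\hookrightarrow\Hom(N_p/Ro,\,N_p).
\end{equation}

Suppose that $p\nmid n|P|$. Then $Ro=N_p$ and $K=0$, so $A_p=1+R$. Hence $R/R^2$ is a quotient of $T$, and multiplication makes $R^2/R^3$ a quotient of $S^2T$. But $R^2/R^3\cong(1+R^2)/(1+R^3)$ is also a subquotient of $T$. By (\ref{eq:kill}) we have $R^2=R^3$, so $R^2=0$. Then $(\lambda_a-1)N_p\subseteq R^2o=0$ for all $a\in A_p$.

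Now let $p$ be one of the finitely many other primes, and let $\rho$ be the rank of $N_p$. The group $A_p$ acts on $N_p/pN_p$ with at most $|P|$ orbits, through a $p$-subgroup of $\GL_{\rho+1}(\F_p)$. Such a subgroup has exponent less than $p(\rho+1)$. Since $A_p$ is abelian on $d$ generators,
\begin{equation}\label{eq:rank}
p^\rho\leq|P|\,\bigl(p(\rho+1)\bigr)^d .
\end{equation}
So $\rho$ is bounded. By (\ref{eq:K}), so are $|K|$, the additive rank of $R$, and the index of $A_p$ in $1+R$.

The usual series define a $P$-equivariant isomorphism $\log:1+p^2R\to p^2R$, with inverse $\exp$. (They are well defined because $p^{2i-2}/i!$ is a $p$-adic integer for $i\geq1$.) As $1+p^2R$ has bounded index in $1+R$, it contains $qA_p$ for some bounded power $q$ of $p$. Composing the natural surjection $T\to qA_p$ with $\log$, we obtain an equivariant homomorphism $\psi:T\to R$ whose image has bounded index $q'$. The map $(x,y)\mapsto q'\psi(x)\psi(y)$ sends $S^2T$ into $\psi(T)$. By (\ref{eq:kill}), its image is killed by $n$, so $n(q')^3R^2=0$.

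For $a\in A_p$ we have $|P|(\lambda_a-1)N_p\subseteq R^2o$. So $\lambda_a-1$ is an endomorphism of $N_p$ killed by a bounded integer. Since $\rho$ is bounded, the number of such endomorphisms is bounded.
\end{proof}

\section{Strategy for counting braces and Hopf--Galois structures}\label{sec:linear}

In this section and the next, $T$ is rigid. By Proposition \ref{pro:kernel} and Lemma \ref{lem:base}, after restricting $m$ to a residue class and changing $(P,T)$ we may assume that
\begin{equation}\label{eq:assume}
\text{$A$ is characteristic in $G_m$, and $A\subseteq\ker\lambda$ for every brace on $G_m$.}
\end{equation}

Take a brace on $G_m$. For $a\in A$ and $g\in G_m$ we have $a\circ g=a+g$. Comparing $g\circ a=g+\lambda_g(a)$ with $g\circ a=(g\circ a\circ g^{-1})+g$, we see that $\lambda_g$ acts on $A$ by conjugation. So $A$ is an ideal, the quotient is a brace $F=(P,+,\circ)$, and $(x,s)=(x,1)+(0,s)$. The addition is therefore
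\[ (x,s)+(y,t)=(x+y+c(s,t),\,s+t), \]
where $c:P\times P\to A$ is a normalised symmetric $2$-cocycle of $(P,+)$ with trivial action. Written in the form $u\circ(v+w)+u=u\circ v+u\circ w$, the brace relation becomes
\begin{equation}\label{eq:brace}
\begin{split}
s\,c(t,u)+c(s\circ(t+u),s)&-c(s\circ t,s\circ u)\\
&=f_m(s,t)+f_m(s,u)-f_m(s,t+u)
\end{split}
\end{equation}
for $s,t,u\in P$. Conversely, any such $F$ and $c$ define a brace on $G_m$. For each of the finitely many $F$, the conditions on $c$ form a linear system
\begin{equation}\label{eq:system}
Dc\equiv Ef_m\pmod m,
\end{equation}
where $D$ and $E$ are matrices over $\OO$ which do not depend on $m$.

By (\ref{eq:assume}), an isomorphism from the brace given by $(F,c)$ to that given by $(F',c')$ has the form $(x,s)\mapsto(gx+h(s),\theta s)$. Here $\theta:F\to F'$ is an isomorphism of braces, $g\in\GL(A)$, and $h:P\to A$ satisfies $h(1)=0$. The conditions on $g$ and $h$ are
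\begin{equation}\label{eq:iso}
\begin{cases}
g(sx)=\theta(s)\,g(x),\\
g f_m(s,t)+h(s\circ t)=h(s)+\theta(s)h(t)+f_m(\theta s,\theta t),\\
g\,c(s,t)+h(s+t)=h(s)+h(t)+c'(\theta s,\theta t).
\end{cases}
\end{equation}
For fixed $\theta$, these are linear in $(g,h)$. If they have a solution with $g$ invertible, we say that $c$ and $c'$ are \emph{$\theta$-isomorphic}. By the Chinese Remainder Theorem, both (\ref{eq:system}) and (\ref{eq:iso}) may be solved one prime at a time, with $A_p$ in place of $A$. We then speak of \emph{local solutions}.

For a function $h$ on $P$ with $h(1)=0$, put $\partial h(s,t)=h(s)+h(t)-h(s+t)$. We write $Z^1(P,M)$ for the group of $1$-cocycles of $(P,\circ)$ in a module $M$. If $h\in Z^1(P,A)$, then (\ref{eq:iso}) shows that $c$ and $c-\partial h$ are $\mathrm{id}$-isomorphic.

\begin{lemma}\label{lem:homog}
Let $M$ be a $P$-module on which multiplication by $|P|$ is injective, and let $Z$ be the group of $M$-valued solutions of $Dc=0$. Then $\partial$ is injective on $Z^1(P,M)$, and
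\[ |P|Z\subseteq\partial Z^1(P,M)\subseteq Z. \]
\end{lemma}
\begin{proof}
Every homomorphism $(P,+)\to M$ is zero, so $\partial$ is injective. For $c=\partial h$, the left side of (\ref{eq:brace}) equals $\partial\varphi_s(t,u)$, where
\[ \varphi_s(t)=h(s)+sh(t)-h(s\circ t). \]
Hence $\partial h\in Z$ if and only if every $\varphi_s$ vanishes, that is, $h\in Z^1(P,M)$. Finally, if $c\in Z$ then $|P|c=\partial h$ for $h(s)=\sum_t c(s,t)$.
\end{proof}

The following lemma describes how the solutions of such systems depend on $m$.

\begin{lemma}\label{lem:thread}
Let $M$ and $M'$ be matrices of the same size over $\Z_p$ and $\Q_p$ respectively, and let $v$ and $v'$ be column vectors over $\Z_p$ and $\Q_p$. There is a power $a$ of $p$ with the following property. If $m$ is divisible by a sufficiently high power of $p$, then the solutions $x$ over $\Z_p$ of
\[ (M+mM')x\equiv v+mv'\pmod m \]
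are exactly the vectors $x_0+mx_1$ such that $x_0$, $ax_1$ and $Mx_1+M'x_0-v'$ are integral and $Mx_0=v$. In particular, the set of reductions modulo $p$ of the solutions does not depend on $m$.
\end{lemma}
\begin{proof}
Let $a'$ be a power of $p$ such that $a'M'$ and $a'v'$ are integral. A solution satisfies $Mx\equiv v\pmod{m/a'}$. Let $a$ be $a'$ times the largest non-zero elementary divisor of $M$ (or $a=a'$ if $M=0$). When $m$ is highly divisible by $p$, the Smith normal form of $M$ shows that $x=x_0+mx_1$ with $Mx_0=v$ and with $x_0$ and $ax_1$ integral. For any vector of this form,
\[ (M+mM')x-v-mv'=m(Mx_1+M'x_0-v')+m^2M'x_1 . \]
The last term is divisible by $m$ once $aa'\mid m$, and $mx_1\equiv0\pmod p$ once $pa\mid m$.
\end{proof}

\section{On the number of braces and Hopf--Galois structures of abelian type}\label{sec:count}

We keep the assumption (\ref{eq:assume}). Let $\Pi=\{p\}$ if $\OO=\Z_p$, and let $\Pi$ be the set of primes dividing $|P|$ if $\OO=\Z$.

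\begin{prop}\label{pro:local}
Let $p\in\Pi$. There is a power $q_p$ of $p$ such that the following holds as $m$ runs over one residue class modulo $q_p$. For each $F$ we can choose local solutions $c_m^{(i)}$ of (\ref{eq:system}), with $i$ in a finite set independent of $m$, so that:
\begin{itemize}
\item[(i)] every local solution is $\mathrm{id}$-isomorphic to some $c_m^{(i)}$;
\item[(ii)] for each $\theta$, whether two of the chosen solutions are $\theta$-isomorphic does not depend on $m$;
\item[(iii)] the number of local solutions, divided by $|A_p|$, does not depend on $m$;
\item[(iv)] the Sylow $p$-subgroup of the additive group given by $c_m^{(i)}$ is $K\times\prod_{j=1}^d\Z_p/r_jm\Z_p$, where the finite group $K$ and the rationals $r_j$ do not depend on $m$.
\end{itemize}
\end{prop}
\begin{proof}
First let $m$ be divisible by a high power of $p$. Then $\alpha$ takes values in $T_p=T\otimes_{\OO}\Z_p$. By Lemma \ref{lem:thread}, the local solutions are the functions $c_0+mc_1$, where $c_0$ and $c_1$ range over sets independent of $m$. Only the class of $c_1$ modulo $T_p$-valued functions matters, and there are finitely many such classes. The function $c_0$ ranges over the $T_p$-valued solutions of $Dc_0=E\alpha$. By Lemma \ref{lem:homog}, these fall into finitely many cosets of $\partial Z^1(P,T_p)$. Choosing representatives for $c_0$ and $c_1$ gives (i).

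For two chosen solutions, (\ref{eq:iso}) is a system of the form considered in Lemma \ref{lem:thread}. Invertibility of $g$ depends only on $g$ modulo $p$. As there are finitely many such systems, (ii) holds when $m$ is divisible by a sufficiently high power of $p$.

Since $T^P=0$, the module $Z^1(P,T_p)$ has rank $d$. By Lemma \ref{lem:homog}, so has the kernel of $D$ over $\Z_p$. By the Smith normal form, the number of local solutions of $Dc\equiv0\pmod m$ is a constant times $|A_p|$. Whether (\ref{eq:system}) has a local solution is independent of $m$, so (iii) follows.

The group in (iv) is generated over $\Z_p$ by $T_p$ and symbols $[s]$ for $s\in P$, subject to $mT_p=0$ and $[s]+[t]-[s+t]=(c_0+mc_1)(s,t)$. It is thus the cokernel of a matrix $M+mM'$, where the cokernel of $M$ has rank $d$. Put $M$ in Smith normal form, with non-singular block $\Delta$. When $m$ is highly divisible by $p$, row and column operations over $\Z_p$ bring $M+mM'$ to block diagonal form with blocks $\Delta$ and $m(M''+O(m))$. Here $M''$ is a fixed matrix with $d$ rows. The group is killed by $m|P|$, so the $d$ elementary divisors of $M''+O(m)$ have valuation at most that of $|P|$. They therefore agree with those of $M''$, which proves (iv).

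This deals with all $m$ divisible by some $p^k$. For the other $m$, the group $A_p$ and the $p$-part of the cocycle $f_m$ depend only on $m$ modulo a fixed power of $p$. On each such residue class we list all the local solutions, and (i)--(iv) are immediate.
\end{proof}

\begin{prop}\label{pro:good}
Let $\OO=\Z$, let $\chi$ be the character of $T$, and let $p\notin\Pi$. For each $F$ there are exactly $|A_p|$ local solutions of (\ref{eq:system}), and they are all $\mathrm{id}$-isomorphic. If $\theta:F\to F'$ is an isomorphism with $\chi\theta=\chi$, then the local solutions for $F$ and $F'$ are $\theta$-isomorphic.
\end{prop}
\begin{proof}
As $p\nmid|P|$, we may change coordinates so that the $p$-part of $f_m$ is zero. By Lemma \ref{lem:homog}, the local solutions are then the functions $\partial h$ with $h\in Z^1(P,A_p)$. This group has order $|A_p|$, because $H^1(P,A_p)=0$ and $A_p^P=0$. For the last claim, take $c=c'=0$ and $h=0$ in (\ref{eq:iso}). A suitable $g$ exists because, for $p\nmid|P|$, a $\Z_pP$-lattice is determined up to isomorphism by its character.
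\end{proof}

\begin{corollary}\label{cor:global}
There is a modulus $q$ such that, for sufficiently large $m$ in any one residue class modulo $q$, the following do not depend on $m$:
\begin{itemize}
\item[(i)] the ratio $h(G_m)/|G_m|$;
\item[(ii)] the number $b(G_m)$;
\item[(iii)] data $(K,r_1,\dots,r_d)$, one for each isomorphism class of braces on $G_m$, describing its additive group as $K\times C_{r_1m}\times\dots\times C_{r_dm}$.
\end{itemize}
\end{corollary}
\begin{proof}
Let $q=\prod_{p\in\Pi}q_p$. The number $h(G_m)$ counts the pairs $(F,c)$, so (i) follows from Propositions \ref{pro:local}(iii) and \ref{pro:good}.

By the same propositions, every brace on $G_m$ is isomorphic to a member of a finite list, indexed by $F$ and a chosen local solution at each $p\in\Pi$. If $\OO=\Z$ and (\ref{eq:iso}) has a solution with $g$ invertible, then $\chi\theta\equiv\chi\pmod m$. For large $m$ this forces $\chi\theta=\chi$, and for such $\theta$ the primes outside $\Pi$ impose no condition. By Proposition \ref{pro:local}(ii), the isomorphism relation on the list is therefore independent of $m$. This proves (ii). Part (iii) follows from Proposition \ref{pro:local}(iv), since at a prime $p\notin\Pi$ the Sylow subgroup of the additive group is $A_p\times(P,+)_p$.
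\end{proof}

\section{On skew braces whose multiplicative group has fixed coclass}\label{sec:skew}

In this section $(P,T)$ is as in Theorem \ref{thm:EL}, $m=2^k$, and $G=G_m$. By Lemma \ref{lem:rigid}, some $z\in G$ inverts $A$. Our aim is the following analogue of Proposition \ref{pro:kernel}.

\begin{prop}\label{pro:skew}
There is an integer $e_1$, depending only on $P$ and $T$, with the following property. In every skew brace with multiplicative group $G$, and for every $e\geq e_1$, the subgroup $2^eA$ is an ideal on which $+$ and $\circ$ agree.
\end{prop}

Let $N$ be the additive group of such a skew brace, and let $\Gamma=N\rtimes_\lambda G$. For $g\in G$, put $g^{(1)}=(0,g)$ and $g^{(2)}=(g,g)$. These define two embeddings of $G$ in $\Gamma$, and
\[ \Gamma=NG^{(1)}=NG^{(2)}=G^{(1)}G^{(2)}, \]
where the three subgroups intersect trivially in pairs. This is a triple factorisation in the sense of \cite{AFG}.

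Recall that a $2$-group $H$ is \emph{powerful} if $H'\leq H^4$. We use the following facts from \cite[Chapter 2]{DDMS} and \cite[Chapter 11]{Kh}. If $H$ is powerful, then $H^{2^j}$ consists of $2^j$-th powers, and is generated by the $2^j$-th powers of any generating set of $H$. If $X$ and $Y$ are each equal to $H$ or $H'$, then the groups $X^{2^i}$ are powerful, and
\begin{equation}\label{eq:shalev}
[X^{2^i},Y^{2^j}]=[X,Y]^{2^{i+j}}.
\end{equation}

\begin{lemma}\label{lem:H}
There is a powerful normal subgroup $H=N_0\rtimes A_0^{(1)}$ of $\Gamma$, with bounded index and a bounded number of generators, where $N_0$ is a powerful characteristic subgroup of $N$ and $A_0=2^jA$ for some bounded $j$.
\end{lemma}
\begin{proof}
Let $M$ be a characteristic subgroup of $N$, needing $\rho$ generators. Then $(M,\circ)$ is a subgroup of $G$ acting transitively on $M/\Phi(M)$ by affine maps. So (\ref{eq:rank}) holds with $p=2$, and $\rho\leq\rho_0$ for some bounded $\rho_0$.

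Let $U$ be the intersection of the kernels of all homomorphisms $N\to\GL_{\rho_0}(\F_2)$, and put $N_0=U^2$. Then $N_0$ has bounded index, and it is powerful by \cite[Proposition 2.12]{DDMS}. As $N/N_0^4$ has bounded order, it is centralised by $\lambda(2^jA)$ for some bounded $j$. With $A_0=2^jA$, the group $H$ is normal in $\Gamma$, and $H'\leq N_0^4\leq H^4$.
\end{proof}

Write $W=H/H'$ and $V=N_0/H'$ additively, so that $W\cong V\oplus A_0$ as groups. Let $2^\ell$ be the exponent of $V$. Below, $C$ denotes a bounded non-negative integer which may increase from one occurrence to the next.

\begin{lemma}\label{lem:invert}
For at least one $i\in\{1,2\}$, we have $2^C(1+z^{(i)})W=0$. Moreover, $(H')^{2^C}\leq H^{2^\ell}$.
\end{lemma}
\begin{proof}
Let $q=|\Gamma:H|$. The group $\Gamma/H$ acts on $W$ and on $A$, and the projection $\pi:W\to A$ is equivariant with kernel $V$. Define homomorphisms $s_i:A\to W$ by $s_i(a)=(qa)^{(i)}H'$. Then $s_i$ is $G^{(i)}$-equivariant and $\pi s_i=q$. The sum $s=\sum_{\gamma\in\Gamma/H}\gamma s_1\gamma^{-1}$ is $\Gamma$-equivariant, with $\pi s=q^2$. Hence $u_i=qs_i-s$ is a $G^{(i)}$-equivariant homomorphism $A\to V$.

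The image of $s_2-s_1$ is the image in $V$ of the subset $qA$ of $N_0$. As $|N_0|/|qA|$ is bounded, this subgroup has bounded index in $V$. It follows that $|V|\leq2^{d\ell+C}$ and $\ell\leq k+C$. Since $u_2-u_1=q(s_2-s_1)$, it also follows that $u_i(A)$ has exponent at least $2^{\ell-C}$ for some $i$.

By irreducibility and compactness, there is a constant $c_0$ such that every element of $T\setminus2T$ generates a submodule containing $2^{c_0}T$. So a submodule which is not contained in $2^{j+1}T$ contains $2^{j+c_0}T$. Applying this to the kernel of $T\to u_i(A)$ gives $|u_i(A)|\geq2^{d\ell-C}$. Thus $u_i(A)$ has bounded index in $V$, and $u_i(A)+s_i(A)$ has bounded index in $W$. As $z^{(i)}$ acts as $-1$ on this subgroup, the first claim follows.

We also obtain
\[ |H:H'H^{2^\ell}|=|V|\cdot|A_0:2^\ell A_0|\geq2^{2d\ell-C}. \]
On the other hand, $H^{2^\ell}$ is normal in $\Gamma=G^{(1)}G^{(2)}$ and contains both subgroups $(2^\ell qA)^{(i)}$. Its index is therefore at most $|G:2^\ell qA|^2\leq2^{2d\ell+C}$. So $H'H^{2^\ell}/H^{2^\ell}$ has bounded order, which proves the second claim.
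\end{proof}

Lemma \ref{lem:invert} is of use only when $\ell$ is large. To show that it is, we pass to a Lie algebra.

\begin{lemma}\label{lem:Lie}
Let $\fg$ be a Lie algebra over $\Q_2$, with abelian subalgebras $\fa_1$, $\fa_2$ and an ideal $\fn$ such that $\fg=\fa_1+\fa_2=\fa_1+\fn=\fa_2+\fn$. Suppose that some automorphism of $\fg$ preserves $\fn$ and acts as $-1$ on $\fa_1$. If $\fn\subseteq[\fg,\fg]$, then $\fn=0$.
\end{lemma}
\begin{proof}
We begin with It\^o's argument \cite{It}. Take $a,a'\in\fa_1$ and $b,b'\in\fa_2$. Choose $a^*\in\fa_1$ and $b^*\in\fa_2$ with $[a,b']\in a^*+\fa_2$ and $[a',b]\in b^*+\fa_1$. Then $[a',[b',[a,b]]]$ and $[b',[a',[a,b]]]$ both equal $-[a^*,b^*]$. So $[\fg,\fg]$ is abelian, and hence so is $\fn$.

For $a\in\fa_1$, let $L_a$ be the restriction of $\mathrm{ad}\,a$ to $\fn$. These operators commute, and their images span $[\fg,\fg]=\fn$. Call $(a,x)\in\fa_1\times\fn$ \emph{matched} if $a+x\in\fa_2$. Every $a$ and every $x$ occurs in a matched pair. If $(a,x)$ and $(b,y)$ are matched, then $[a+x,b+y]=0$ gives $L_ay=L_bx$.

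Given $a,b\in\fa_1$, choose matched pairs $(b,x)$ and $(c,L_ax)$. For any matched pair $(a',y)$,
\[ L_cy=L_{a'}L_ax=L_aL_{a'}x=L_aL_by . \]
So $L_aL_b=L_c$. Conjugating by the automorphism gives $L_aL_b=-L_c$. Hence all the products $L_aL_b$ vanish, and $\fn=0$.
\end{proof}

\begin{lemma}\label{lem:large}
As $k\to\infty$, we have $\ell\to\infty$, uniformly over all skew braces on $G_{2^k}$.
\end{lemma}
\begin{proof}
Otherwise there is a sequence of skew braces with $k\to\infty$ and $\ell$ fixed. For each $j$, consider the group $\Gamma/H^{2^j}$ together with the images of $N$, $N_0$, $H$, $G^{(i)}$, $A^{(i)}$ and $z^{(1)}$. There are finitely many possibilities up to isomorphism. By a diagonal argument we may assume that each of these structures is eventually constant along the sequence. Let $\widehat\Gamma$ be their inverse limit, with closed subgroups $\widehat N$, $\widehat H$ and so on.

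The open subgroup $\widehat H$ is powerful and finitely generated. So $\widehat\Gamma$ is a $2$-adic Lie group, and $\widehat H$ is uniform modulo a finite normal subgroup \cite[Chapters 4 and 8]{DDMS}. Let $\fg$, $\fn$ and $\fa_i$ be the Lie algebras of $\widehat\Gamma$, $\widehat N$ and $\widehat G^{(i)}$. Each $\fa_i$ is abelian, since $\widehat A^{(i)}$ has finite index in $\widehat G^{(i)}$. The three factorisations of $\Gamma$ persist in the limit and give the three sums in Lemma \ref{lem:Lie}. The element $z^{(1)}$ provides the automorphism. The inclusion $N_0^{2^\ell}\leq H'$ gives $\fn\subseteq[\fg,\fg]$. Hence $\fn=0$, and $\widehat N$ is finite.

However, $N\cap H^{2^j}=N_0^{2^j}$ has index at least $\min(2^j,|N_0|)$ in $N_0$, and $|N_0|\to\infty$. So $\widehat N$ is infinite, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:skew}]
Fix $C$ and $\zeta=z^{(i)}$ as in Lemma \ref{lem:invert}. Taking $e_1$ large disposes of small $k$, so by Lemma \ref{lem:large} we may assume that $\ell\geq2j$, where $j=2C+2$. Put $Y=H'$, $K=H^{2^C}$ and $J=Y^{2^j}$. Then
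\[ xx^\zeta\in Y\ \text{ for all }x\in K,\qquad Y^{2^C}\leq H^{2^{2j}}. \]

We work modulo $J$. By (\ref{eq:shalev}), $H^{2^j}$ is central in $H$ modulo $J$. Each $y\in Y^{2^C}$ has the form $x^{2^j}$ with $x\in H^{2^j}$, so $yy^\zeta\equiv(xx^\zeta)^{2^j}\equiv1$. Thus $\zeta$ inverts $Y^{2^C}$ modulo $J$, and in particular it inverts $K'=Y^{2^{2C}}$.

Next, $[Y,K]=[Y^{2^C},H]\leq J$. So, modulo $J$, the subgroup $Y\cap K$ is central in $K$, and $K$ has class at most $2$. Since $x^\zeta\in x^{-1}(Y\cap K)$ for $x\in K$, we obtain
\[ [x,y]^\zeta\equiv[x^{-1},y^{-1}]\equiv[x,y]\qquad(x,y\in K). \]
Hence $\zeta$ both inverts and centralises $K'$ modulo $J$, so $(K')^2\leq J$. This says that $Y^{2^{2C+1}}$ is contained in its own Frattini subgroup, and so is trivial. By (\ref{eq:shalev}), the normal subgroup $H_0=H^{2^{C+1}}$ of $\Gamma$ is abelian. Its index $2^f$ is bounded.

For $e\geq f$, the group $H_0$ contains $I_e=(2^eA)^{(1)}\times(2^eA)^{(2)}$. The index $2^{f'}$ of $I_f$ in $H_0$ is bounded, and $I_{f+f'}\leq H_0^{2^{f'}}\leq I_f$. So for $f+f'\leq e\leq k$, the subgroup $I_e$ consists of the elements of order dividing $2^{k-e}$ in $H_0^{2^{f'}}$. Therefore $I_e$ is normal in $\Gamma$.

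Now $I_e$ contains $a^{(2)}(a^{(1)})^{-1}=(a,1)$ for each $a\in2^eA$. Comparing orders, $I_e$ is the set of all pairs $(a,a')$ with $a,a'\in2^eA$. Its normality shows that $2^eA$ is an ideal. Its commutativity gives $\lambda_a(a')=a'$, that is, $a\circ a'=a+a'$.
\end{proof}

To count, we use the following theorem of Hrushovski, Martin and Rideau \cite{HMR}. Suppose that subsets $X_k$ of $\Q_p^n$, and equivalence relations on them, are given by fixed first-order formulae in the language of valued fields, with parameters from $\Q_p$ and with $k$ as a variable in the value group. If the number $a_k$ of equivalence classes is finite for every $k\geq0$, then $\sum a_kx^k$ is a rational function.

\begin{corollary}\label{cor:recurrence}
The number of operations $+$ making $G_{2^k}$ a skew brace, and the number of isomorphism classes of these skew braces, both have rational generating functions in $k$.
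\end{corollary}
\begin{proof}
By Proposition \ref{pro:skew} and Lemma \ref{lem:base}, we may discard finitely many $k$ and assume that $A$ is characteristic in $G$, and is an ideal on which $+$ and $\circ$ agree in every skew brace on $G$.

Put $\sigma_s=(0,s)$. For $x\in A$, define $\eta_s(x)\in A$ by $x\circ\sigma_s=\eta_s(x)+\sigma_s$. Since $\lambda_x$ is trivial on $A$,
\[ x\circ y\circ\sigma_s=x+\eta_s(y)+\lambda_x(\sigma_s)=\eta_s(y)+\eta_s(x)+\sigma_s . \]
So $\eta_s$ is an automorphism of $A$. As $A$ is abelian and normal for $+$, it follows that
\[ (x,s)+(y,t)=(L_{s,t}\,x+R_{s,t}\,y+c_{s,t},\,s+t) \]
for a skew brace structure on $P$ and uniquely determined $L_{s,t},R_{s,t}\in\End(A)$ and $c_{s,t}\in A$.

The addition is thus specified by one of finitely many operations on $P$ and a fixed number of elements of $\Z_2$, taken modulo $2^k$. An isomorphism has the form $(x,s)\mapsto(gx+h(s),\theta s)$, and so is specified in the same way. The skew brace axioms and the existence of an isomorphism are first-order conditions on these data and $f_m$.

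It remains to define $f_m$ uniformly in $k$. Choose a power $a\geq2$ of $2$ such that $a\beta$ has values in $T$. Then $f_m\equiv\alpha+\tau\beta\pmod{2^k}$ for every $\tau$ of valuation $k$ in $2^{\Z}(1+a\Z_2)$. This subgroup has finite index in $\Q_2^\times$, so it is a finite union of cosets of a group of powers, and is definable. We now apply the theorem above, first to congruence modulo $2^k$ and then to isomorphism.
\end{proof}

\section{Families with unboundedly many braces or skew braces}

\begin{prop}\label{pro:nonrigid}
Suppose that $T$ is not rigid and that $P$ is the multiplicative group of a brace $F$. Let $p$ be any prime if $\OO=\Z$. Then the split family satisfies $b(G_{p^k})\geq k/2-O(1)$.
\end{prop}
\begin{proof}
Let $\psi:T\times T\to T$ be non-zero, symmetric, bilinear and equivariant. For $k/2\leq j\leq k$, define $x\cdot y=2p^j\psi(x,y)$ on $A=T/p^kT$. All triple products vanish, so $A$ is a commutative nilpotent ring, and hence a brace with $x\circ y=x+y+x\cdot y$. The map $x\mapsto x+p^j\psi(x,x)$ is a $P$-equivariant isomorphism $(A,+)\to(A,\circ)$. So componentwise addition and
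\[ (x,s)\circ(y,t)=(x\circ sy,\,s\circ t) \]
make $A\times F$ a brace $B$ with multiplicative group isomorphic to $G_{p^k}$.

The additive subgroup generated by the elements $u\circ v-u-v$, for $u,v\in|P|B$, is an isomorphism invariant of $B$. It is the image in $A$ of the span of $2p^j|P|^2\psi(T,T)$. For a constant $c$ and all $j\leq k-c$, its exponent is $p^{k-j-c}$. These values of $j$ therefore give pairwise non-isomorphic braces.
\end{proof}

\begin{prop}\label{pro:skewexample}
Let $k\geq8$, let $A=\Z[i]/2^k\Z[i]$, and let $G=A\rtimes C_4$, where a generator of $C_4$ acts as multiplication by $i$. Then $G$ has coclass $2$, and it is the multiplicative group of at least $2^{k-8}$ pairwise non-isomorphic skew braces.
\end{prop}
\begin{proof}
The group $G$ has order $2^{2k+2}$ and class $2k$. Let $N=A\rtimes\langle\gamma\rangle$, written additively, where $\gamma$ has order $4$ and inverts $A$. Let $\mu$ be the automorphism of $N$ which fixes $\gamma$ and multiplies $A$ by $i$. For an even integer $a$, define elements of $\Hol(N)=N\rtimes\Aut(N)$ by
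\[ g(n)=\gamma+\mu(n),\qquad t_x(n)=a\bar x+n-x\quad(x\in A). \]
Then $g^4=1$, $t_xt_y=t_{x+y}$ and $gt_xg^{-1}=t_{ix}$. Writing $\kappa$ for complex conjugation, we have $t_x(0)=(a\kappa-1)x$, and $a\kappa-1$ is invertible on $A$. So these maps generate a regular subgroup isomorphic to $G$, which defines a skew brace with additive group $N$ \cite[\S4]{GV}.

For $y=(a\kappa-1)x$, the map $\lambda_y$ is conjugation by $x$ in $N$. Hence, for any $n\in N$ which does not centralise $N'=2A$, the map $y\mapsto\lambda_y(n)-n$ on $N'$ is $2(a\kappa-1)^{-1}$. Its trace on this free $\Z/2^{k-1}\Z$-module is $4/(a^2-1)$. So $a^2$ modulo $2^{k-3}$ is an isomorphism invariant of the skew brace. It takes $2^{k-8}$ values for $a\equiv2\pmod4$.
\end{proof}

\section{Final statement about braces}

We can now state the general periodicity theorem.

\begin{theorem}\label{thm:braces}
Let $(G_m)$ be a family over $(P,T)$, and suppose that $\Hom_P(S^2T,T)=0$; this holds, for example, if some element of $P$ acts as $-1$.

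There is a modulus $q$ such that, for sufficiently large admissible $m$, the number $b(G_m)$ depends only on $m$ modulo $q$. Within each residue class, the braces can be listed so that the additive group of each is
\[ K\times C_{r_1m}\times\dots\times C_{r_dm}, \]
where the finite abelian group $K$ and the positive rationals $r_j$ do not depend on $m$. If $\OO=\Z_p$, then $b(G_{p^k})$ is eventually constant.

Conversely, if $\Hom_P(S^2T,T)\neq0$ and $P$ is the multiplicative group of a brace, then $b(G_m)$ is unbounded on the split family.
\end{theorem}
\begin{proof}
Combine Lemma \ref{lem:base}, Proposition \ref{pro:kernel} and Corollary \ref{cor:global}. When $\OO=\Z_p$, the modulus $q$ is a power of $p$, so all large $m$ lie in a single class. The converse is Proposition \ref{pro:nonrigid}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:EL} and Lemma \ref{lem:rigid}, Theorem \ref{thm:braces} and Corollary \ref{cor:global}(i) apply to each coclass family of $2$-groups. This gives (ii). As there are finitely many families, and finitely many groups outside them, (i) follows.

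For (iii), let $\omega$ be a primitive $p$-th root of unity and let $T=\Z_p[\omega]$. Let $P=\langle\omega\rangle\times C_p^{r-1}$ act by multiplication through its first factor. In the split family, $G_{p^k}$ has order $p^{k(p-1)+r}$ and class $k(p-1)$, so it has coclass $r$. As $p$ is odd, the ring $T$ has an automorphism $\sigma$ with $\sigma(\omega^2)=\omega$. The map $(x,y)\mapsto\sigma(xy)$ is symmetric and equivariant, so Proposition \ref{pro:nonrigid} applies.
\end{proof}

\begin{corollary}
For each $r$, the number of braces of order $2^n$ whose multiplicative group has coclass $r$ is an eventually periodic function of $n$. In each coclass family of $2$-groups, either all sufficiently large members are multiplicative groups of braces, or none of them is.
\end{corollary}
\begin{proof}
This follows from Theorem \ref{thm:main}(ii), since the exponents $n$ occurring in one family form an arithmetic progression.
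\end{proof}

For skew braces, Theorem \ref{thm:EL}, Propositions \ref{pro:skew} and \ref{pro:skewexample}, and Corollary \ref{cor:recurrence} give the following.

\begin{theorem}\label{thm:skew}
Every skew brace whose multiplicative group is a $2$-group of coclass $r$ has an ideal, of index bounded in terms of $r$, on which the two operations agree and are commutative. On each coclass family of $2$-groups, the number of isomorphism classes of skew braces eventually satisfies a linear recurrence with constant coefficients. This number need not be bounded.
\end{theorem}

\section{Final statement about Hopf--Galois structures}

Hopf--Galois structures on a $G$-extension correspond to the operations $+$ making $G$ a skew brace. So Corollaries \ref{cor:global} and \ref{cor:recurrence} give our last result.

\begin{theorem}\label{thm:HGS}
Let $(G_m)$ be a family over $(P,T)$ with $\Hom_P(S^2T,T)=0$. For all sufficiently large admissible $m$, a Galois extension with group $G_m$ admits exactly $c_m|G_m|$ Hopf--Galois structures of abelian type, where the rational number $c_m$ depends only on $m$ modulo a fixed modulus.

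On each coclass family of $2$-groups, $c_m$ is eventually constant, and the total number of Hopf--Galois structures of all types eventually satisfies a linear recurrence with constant coefficients.
\end{theorem}

\end{document}
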